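\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[The Eswarathasan--Levine conjecture for almost all harmonic sums]
{On the Eswarathasan--Levine conjecture\\ for almost all sums of harmonic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswarathasan and Levine conjectured that a prime $p$ divides the numerators
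of only finitely many harmonic numbers $H_n$. We prove the corresponding
statement, for all primes at once, for almost all linear combinations of two
or more harmonic numbers. More precisely, let $k\ge2$ and let
$c_1,\dots,c_k$ be non-zero rational numbers. For almost all positive reals
$\alpha_1,\dots,\alpha_k$ and for every prime $p$, the $p$-adic valuation of
$c_1H_{\fl{\alpha_1n}}+\dots+c_kH_{\fl{\alpha_kn}}$ is $-\log_pn+O(1)$. In
particular, for almost every $\nu>1$, each prime divides the numerators of
only finitely many of the sums $\sum_{n<j\le\nu n}1/j$. The original
conjecture is the case $k=1$, which remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $H_n=1+\frac12+\dots+\frac1n$, with $H_0=0$, and let $v_p$ be the
$p$-adic valuation. We say that $p$ divides a rational number $x$ if
$v_p(x)\ge1$.

Linear combinations of harmonic numbers govern the arithmetic of
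hypergeometric mirror maps. The basic example is $q(z)=z\exp(G(z)/F(z))$,
where
\begin{equation}\label{eq:FG}
F(z)=\sum_{n\ge0}\frac{(Nn)!}{n!^N}z^n,\qquad
G(z)=N\sum_{n\ge1}(H_{Nn}-H_n)\frac{(Nn)!}{n!^N}z^n .
\end{equation}
Krattenthaler and Rivoal \cite{KR} studied the roots of $q(z)/z$ that have
integer coefficients. Their exponents are expressed through $v_p(H_N-1)$, and
their optimality statements assume upper bounds for $v_p(H_N-1)$ and
$v_p(H_N)$. For a general prime $p$ it is not even known that these valuations
are bounded above as $N$ varies. The central problem here is the conjecture
of Eswarathasan and Levine \cite{EL} from 1991:
\begin{equation}\label{eq:EL}
\text{\em for every prime $p$, the set $J_p=\{n\ge1:\ p\mid H_n\}$ is finite.}
\end{equation}

The set $J_p$ is a tree under the map $n\mapsto\fl{n/p}$. Boyd \cite{Boyd}
modelled it by a critical branching process, which dies out with probability
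one, and he verified \eqref{eq:EL} for all but three primes below $550$.
Carofiglio, Cherubini and Gambini \cite{CCG} have verified it for all
$p\le16843$ except $p=1381$. Zhao \cite{Zhao} extended the conjecture and the
computations to multiple harmonic sums. For general $p$, Sanna \cite{Sanna}
proved that $J_p$ has at most $129p^{2/3}x^{0.765}$ elements up to $x$, and Wu
and Chen \cite{WC} lowered this to $3x^{2/3+1/(25\log p)}$.\footnote{A proof
of \eqref{eq:EL} was claimed in \cite{DA}. The later literature, including
\cite{CCG}, treats the conjecture as open, and we make no use of that claim.}
For odd primes, these finiteness results treat one prime at a time, by
computing the tree until it ends.

We consider the same question for the sums
\[
H_{\mathbf c,\alpha}(n):=c_1H_{\fl{\alpha_1n}}+\dots+c_kH_{\fl{\alpha_kn}},
\]
of which $H_{Nn}-H_n$ in \eqref{eq:FG} is an instance. Our main result shows
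that the extinction predicted by Boyd does take place, at every prime, for
almost all slopes $\alpha_i$.

\begin{theo}\label{thm:1}
Let $k\ge2$, let $c_1,\dots,c_k$ be non-zero rational numbers, and let $p$ be
a prime. There is a cone $B_p\subset(0,\infty)^k$, closed in $(0,\infty)^k$
and of Lebesgue measure zero, such that for every $\alpha\notin B_p$ we have
\begin{equation}\label{eq:main}
v_p\big(H_{\mathbf c,\alpha}(n)\big)=-\log_pn+O(1)\qquad(n\to\infty).
\end{equation}
\end{theo}

A countable union of null sets is null. Hence the primes can be treated
simultaneously.

\begin{coro}\label{cor:1}
For almost every $\alpha$, every prime divides only finitely many of the
numbers $H_{\mathbf c,\alpha}(n)$. In particular, for almost every real
$\nu>1$, the set
\[
\Big\{n\ge1:\ p\ \Big|\ \frac1{n+1}+\frac1{n+2}+\dots+\frac1{\fl{\nu n}}\Big\}
\]
is finite for every prime $p$.
\end{coro}

The part of $B_p$ inside the unit cube has Jordan measure zero. This gives a
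statement about integer slopes.

\begin{coro}\label{cor:2}
Let $\mathcal P$ be a finite set of primes. For all but $o(X^k)$ integer
vectors $\alpha\in[1,X]^k$, the estimate \eqref{eq:main} holds for every
$p\in\mathcal P$. In particular, for a set of pairs $(M,N)$ of density one,
each $p\in\mathcal P$ divides only finitely many of the numbers
$H_{Nn}-H_{Mn}$.
\end{coro}

Heuristically, a block $H_b-H_a$ with $a$ and $b-a$ both of order $X$ is
divisible by $p$ with probability of order $1/X$. On the way to
Theorem~\ref{thm:1} we obtain the upper bound that this suggests.

\begin{theo}\label{thm:2}
Let $p$ be a prime and let $1<A<B$. The number of pairs of positive integers
$(a,b)$ with $a\le X$, $Aa\le b\le Ba$ and $p\mid H_b-H_a$ is $O_{p,A,B}(X)$.
\end{theo}

\begin{Remarks}
(a) If $v_p(H_n)\le0$, then $v_p(H_{pn+d})=v_p(H_n)-1$ for $0\le d<p$. Hence
the statement of Theorem~\ref{thm:1} for $k=1$ is equivalent to the finiteness
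of $J_p$. We do not prove this case. Our method needs at least one ratio
$\alpha_i/\alpha_j$ that can vary.

(b) If \eqref{eq:main} holds, then $v_p(H_{\mathbf c,\alpha}(n)-c_0)$ tends to
$-\infty$ for every constant $c_0$. So, for almost all $\alpha$, valuations of
the kind that occur in \cite{KR} are positive only finitely often at each
prime. The theorem does not decide any prescribed $\alpha$, and it does not
settle the hypotheses made in \cite{KR}.

(c) The exceptional set cannot be dispensed with; see Section~\ref{sec:exc}.
\end{Remarks}

\section{Structure of the paper}

In Section~\ref{sec:outline} we identify $B_p$ with the cone over a set of
codimension one, and we reduce both theorems to two lemmas.
Lemma~\ref{lem:equi} counts the small cubes that cover this set and shows that
their local shapes are equidistributed. Lemma~\ref{lem:null} says that a
typical local shape has a projection of measure zero. The problem is critical,
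so the count must be correct up to a bounded factor: a bound
$X^{1+o(1)}$ in Theorem~\ref{thm:2} would not be enough. The two lemmas are
proved in Sections~\ref{sec:equi} and~\ref{sec:null}. The counting results
needed for the first are established in Section~\ref{sec:aux}.
Section~\ref{sec:exc} exhibits exceptional slopes.

Several ideas come from fractal geometry. The passage from large fibres to an
invariant measure in Lemma~\ref{lem:entropy} follows Furstenberg \cite{Fu},
and the count that comes after it is a transversality argument in the spirit
of Kaufman \cite{Ka}. In Section~\ref{sec:null} we use the principle that at
the critical dimension the pieces of an image of positive measure cannot
overlap, which is familiar for self-similar sets \cite{PSS}. The closest
geometric analogue of Theorem~\ref{thm:1} is the theorem of Simon and Solomyak
\cite{SS} that purely unrectifiable self-similar $1$-sets in the plane have
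null radial projections from every point. We use standard facts of ergodic
theory (see \cite{Pe,Wa}), and otherwise the proofs are self-contained.

\section{Outline of the proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
\label{sec:outline}

The prime $p$ is fixed throughout. Haar measure on $\Q_p$ gives $\Z_p$
mass~$1$. We view $\Lambda:=\Z[1/p]$ inside both $\R$ and $\Q_p$. For real
$x>0$, put
\[
\Phi(x):=\sum_{\rho\in\Lambda,\ 0<\rho\le x}\frac1\rho\ \in\Q_p .
\]
The series converges, because a bounded interval contains only finitely many
$\rho$ with a given denominator. Clearly
\begin{equation}\label{eq:Phi}
\Phi(x)\equiv H_{\fl x}\pmod{p\Z_p},\qquad \Phi(x/p)=p\,\Phi(x).
\end{equation}
Let $S(x):=\sum_ic_i\Phi(x_i)$ for $x\in(0,\infty)^k$. By the first relation,
it suffices to prove \eqref{eq:main} with $S(n\alpha)$ in place of
$H_{\mathbf c,\alpha}(n)$. By the second, powers of $p$ can be moved from
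$c_i$ into $\alpha_i$. We may therefore assume that
\[
c_1=1,\qquad c_2,\dots,c_k\in\Z_p^\times .
\]

Let $\cD=\{0,\dots,p-1\}$. We identify a word $r\in\cD^n$ with the integer
whose base $p$ expansion it is, and we put $x(r)=r/p^n$. The prefix of length
$j$ of a word $r$ is written $r|_j$. For $m\in\Z_p$, define
\[
m*r:=p^nm+r,\qquad
\Phi_m(r):=\frac1p\sum_{\rho\in\Lambda,\ 0<\rho\le x(r)}\frac1{m+\rho}\ \in\Z_p .
\]
Splitting the sum at $x(r)$ gives, for any further word $w$,
\begin{equation}\label{eq:cocycle}
\Phi_m(rw)=\Phi_m(r)+p^n\Phi_{m*r}(w).
\end{equation}
Expanding each term shows that $\Phi_m(r)$ is a power series in $pm$ with
coefficients in $\Z_p$.

Now let $\cA=\cD^k$. A word $r\in\cA^n$ is a $k$-tuple $(r^1,\dots,r^k)$ of
words in $\cD^n$. For $m\in\Z_p^k$ we define $m*r$ coordinatewise and put
$\Theta_m(r):=\sum_ic_i\Phi_{m_i}(r^i)$. A \emph{state} is a pair
$\sigma=(m,y)\in\Z_p^k\times\Z_p$. We set
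\[
E_n(\sigma):=\{r\in\cA^n:\ y+\Theta_m(r)\in p^n\Z_p\},
\]
which depends only on $\sigma$ modulo $p^n$. For $r\in E_n(\sigma)$ we set
\[
\sigma*r:=\big(m*r,\ p^{-n}(y+\Theta_m(r))\big).
\]
By \eqref{eq:cocycle}, we have $rw\in E_{n+j}(\sigma)$ if and only if
$r\in E_n(\sigma)$ and $w\in E_j(\sigma*r)$. Hence the operator
$\cL f(\sigma):=p^{1-k}\sum_{r\in E_1(\sigma)}f(\sigma*r)$ on functions of the
state satisfies
\[
\cL^nf(\sigma)=p^{(1-k)n}\sum_{r\in E_n(\sigma)}f(\sigma*r).
\]

\begin{lem}\label{lem:equi}
Let $\sigma=(m,y)$ be a state with $m_1\ne m_2$ and $m_1+m_2\ne-1$. There is a
finite number $g(\sigma)\ge0$ such that, for every locally constant function
$f$ on $\Z_p^k\times\Z_p$,
\[
\lim_{n\to\infty}\cL^nf(\sigma)=g(\sigma)\int f .
\]
\end{lem}

Let $K_\tau(\sigma)\subset[0,1)^k$ be the union of the cubes
$p^{-\tau}(r+[0,1)^k)$ with $r\in E_\tau(\sigma)$. These sets decrease with
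$\tau$. For $\nu=(\nu_2,\dots,\nu_k)\in(0,\infty)^{k-1}$, put
\[
\pi_\nu(\theta):=(\theta_i-\nu_i\theta_1)_{2\le i\le k},\qquad
\lambda_\tau(\sigma,\nu):=\vol\pi_\nu(K_\tau(\sigma)),
\]
where $\vol$ is Lebesgue measure on $\R^{k-1}$. The function $\lambda_\tau$
depends only on $\sigma$ modulo $p^\tau$, and it is continuous in $\nu$.

\begin{lem}\label{lem:null}
As $\tau\to\infty$, we have $\int\lambda_\tau(\sigma,\nu)\,d\sigma\to0$,
uniformly for $\nu$ in compact sets.
\end{lem}

We now deduce the theorems. Let
\[
Z_t:=\{x\in(0,\infty)^k:\ S(x)\in p^{t+1}\Z_p\},\qquad
Z:=\bigcap_{t\ge0}\overline{Z_t},
\]
with closures taken in $(0,\infty)^k$. The sets $Z_t$ decrease and
$pZ_t=Z_{t-1}$, so $pZ=Z$. Therefore
\[
B_p:=\{\alpha:\ u\alpha\in Z\text{ for some }u\in[1,p]\}
\]
is the cone over $Z$, and it is closed. If $\alpha\notin B_p$, then the compact
segment $\{u\alpha:1\le u\le p\}$ misses some $Z_t$. So $v_p(S(u\alpha))$ is
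bounded above on the segment, and it is trivially bounded below. Writing
$n=p^ju$ with $1\le u<p$, we have $S(n\alpha)=p^{-j}S(u\alpha)$, and
\eqref{eq:main} follows. It remains to show that
\begin{equation}\label{eq:goal}
\vol\pi(Z)=0,\qquad\text{where }\pi(x):=(x_2/x_1,\dots,x_k/x_1).
\end{equation}

A \emph{cube of level $t$} is a set $Q=p^{-t}(m+[0,1)^k)$, where the $m_i$ are
positive integers. The function $S$ is constant modulo $p^{t+1}$ on $Q$, and
\[
S\big(p^{-t}(m+x(r))\big)=S(p^{-t}m)+p^{t+1}\Theta_m(r).
\]
If $Q\subset Z_t$, we attach to $Q$ the state
$\sigma_Q:=(m,p^{-t-1}S(p^{-t}m))$. The subcubes of $Q$ of level $t+n$ that
lie in $Z_{t+n}$ then correspond to the words $r\in E_n(\sigma_Q)$, and their
states are $\sigma_Q*r$. Call $Q$ \emph{off-diagonal} if $m_1\ne m_2$. Its
subcubes are then off-diagonal too. For such a cube, Lemma~\ref{lem:equi}
provides a finite number $g(Q)$ such that
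\begin{equation}\label{eq:cubes}
\lim_{t\to\infty}p^{(1-k)t}\sum_{D\subset Q\cap Z_t}f(\sigma_D)=g(Q)\int f
\end{equation}
for all locally constant $f$, where $D$ runs over the cubes of level $t$.
(If $Q$ misses some $Z_t$, then $g(Q)=0$.) The number $g(Q)$ is additive under
subdivision.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $k=2$ and $c_2=-1$. By \eqref{eq:Phi}, we have $p\mid H_b-H_a$ if and only
if the cube of level $t$ with $m=(a,b)$ lies in $Z_t$. The compact set
$\{1\le x_1\le p,\ Ax_1\le x_2\le Bx_1\}$ is covered by finitely many
off-diagonal cubes. By \eqref{eq:cubes} with $f=1$, the number of pairs with
$p^t\le a<p^{t+1}$ is $O(p^t)$. Now sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The set $\{x_1=x_2\}$ has a null image under $\pi$, and every other point has
a neighbourhood covered by finitely many off-diagonal cubes. To prove
\eqref{eq:goal}, it is thus enough to fix an off-diagonal cube $Q$ and to show
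that $Z_Q:=\bigcap_t\overline{Q\cap Z_t}$ has a null image.

Let $\ep>0$. By Lemma~\ref{lem:null}, choose $\tau$ such that
$\int\lambda_\tau(\sigma,\nu)\,d\sigma<\ep$ for all $\nu\in\pi(\overline Q)$.
Then divide $Q$ into subcubes $Q'$ so small that, for every $\sigma$, the
function $\lambda_\tau(\sigma,\cdot)$ varies by less than $\ep$ on $\pi(Q')$.
Choose a point $\nu_{Q'}\in\pi(Q')$.

Let $D\subset Q'\cap Z_t$ be a cube of level $t$ with corner $x$. For
$\theta\in[0,1]^k$ we have
\[
\pi(x+p^{-t}\theta)=\pi(x)+p^{-t}x_1^{-1}\pi_{\pi(x)}(\theta)+O(p^{-2t}).
\]
Moreover $D\cap Z_{t+\tau}=x+p^{-t}K_\tau(\sigma_D)$, and $K_\tau(\sigma_D)$
is a union of at most $p^{k\tau}$ cubes. Hence, for all large $t$,
\[
\vol\pi\big(\overline{D\cap Z_{t+\tau}}\big)
\le Cp^{(1-k)t}\big(\lambda_\tau(\sigma_D,\nu_{Q'})+2\ep\big),
\]
where $C$ depends only on $Q$. We sum over $D$, let $t\to\infty$ using
\eqref{eq:cubes}, and sum over $Q'$. The result is
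$\vol\pi(Z_Q)\le3C\ep\,g(Q)$. As $\ep$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Lemma~\ref{lem:equi}}\label{sec:equi}

\subsection{First part: reduction to a decay estimate}

Fix $m$ as in the lemma. Call a locally constant function $f$ \emph{balanced}
if $\int f(m',y)\,dy=0$ for every $m'$. We shall prove that for every balanced
$f$ there is an $\ep>0$ with
\begin{equation}\label{eq:decay}
\sup_y|\cL^tf(m,y)|=O(p^{-\ep t}).
\end{equation}
This implies the lemma. Indeed, a change of variable gives
\[
\int\cL^nf(m',y)\,dy=p^{-kn}\sum_{r\in\cA^n}\int f(m'*r,y)\,dy .
\]
Thus $\cL1-1$ is balanced, and by \eqref{eq:decay} the sequence
$\cL^t1(\sigma)$ has a finite limit $g(\sigma)$. If $f$ depends only on the
state modulo $p^\tau$, then $\cL^\tau f-\int f$ is balanced as well. Hence
$\cL^tf(\sigma)\to g(\sigma)\int f$.

A balanced function is a linear combination of functions
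\begin{equation}\label{eq:f}
f(m',y)=\mathbf 1[m'\equiv b\bmod p^\tau]\ \ee(\xi_0y),\qquad
-\tau\le v_p(\xi_0)\le-1,
\end{equation}
where $\ee$ is a character of $\Q_p$ with kernel $\Z_p$. For such an $f$ and
$t\ge\tau$, fix the words $r^3,\dots,r^k$ in the sum that defines $\cL^tf$.
This writes $\cL^tf(m,y)$ as an average of terms, each of which is either zero
or the corresponding quantity for $k=2$ at the state
$\big((m_1,m_2),\,y+\sum_{i\ge3}c_i\Phi_{m_i}(r^i)\big)$. So it suffices to
prove \eqref{eq:decay} for $k=2$ and for $f$ of the form \eqref{eq:f}.

For the rest of this section, and in Section~\ref{sec:aux}, we take $k=2$ and
write $c=c_2$. For $z,z'\in\Z_p$ and $r\in\cD^n$, put
\[
\Psi_{z,z'}(r):=\frac1{p^2}\sum_{\rho\in\Lambda,\ 0<\rho\le x(r)}
\frac1{(z+\rho)(z'+\rho)}\ \in\Z_p,\qquad \Psi_z:=\Psi_{z,z}.
\]
Directly from the definitions,
\begin{gather}
\Phi_z(r)-\Phi_{z'}(r)=p(z'-z)\Psi_{z,z'}(r),\qquad
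\partial_z\Phi_z(r)=-p\Psi_z(r),\label{eq:diff}\\
\Psi_{z,z'}(rw)=\Psi_{z,z'}(r)+p^{2n}\Psi_{z*r,z'*r}(w).\label{eq:cocycle2}
\end{gather}
We define $\eta_0>0$ by $p^{-2\eta_0}=2/3$. For $u\in\Z_p^2$ we put
\[
\kappa(u):=\begin{cases}
\max\{v_p(u_1-u_2),\,v_p(u_1+u_2+1)\}&\text{if }c=-1,\\
0&\text{otherwise.}\end{cases}
\]
Our hypothesis gives $\kappa(m)<\infty$. We shall often use
Corollary~\ref{cor:fibre} of Section~\ref{sec:aux}. It says that, uniformly in
$z$, $y$ and $\sigma$,
\begin{equation}\label{eq:fibre}
\#\{r\in\cD^n:\Phi_z(r)\equiv y\bmod p^n\}\le p^{o(n)},\qquad
|E_n(\sigma)|\le p^{n+o(n)}.
\end{equation}

\subsection{Second part: a mean square estimate}

We claim that
\begin{equation}\label{eq:L2}
\int|\cL^nf(\sigma)|^2\,d\sigma\le p^{-\eta_0n/2+o(n)}.
\end{equation}
Let $n\ge\tau$, and let $\xi$ run over the numbers $(\xi_0+j)/p^n$ with
$0\le j<p^n$. Orthogonality of characters gives
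\[
\cL^nf(u,y)=\sum_\xi\ee(\xi y)A_1(u_1,\xi)A_2(u_2,c\xi),\qquad
A_i(z,\xi):=p^{-n}\sum_{\substack{r\in\cD^n\\ r\equiv b_i\bmod p^\tau}}
\ee(\xi\Phi_z(r)).
\]
On expanding the square and using \eqref{eq:fibre}, we find that
\[
\sum_\xi|A_2(z,c\xi)|^2\le
p^{-n}\#\{(r,r'):\Phi_z(r)\equiv\Phi_z(r')\bmod p^n\}\le p^{o(n)} .
\]
Next fix $\xi$, and put $N=-v_p(\xi)$ and $h=\lceil N/2\rceil$. Note that
$n<N\le n+\tau$. For $z=z_0+p^hz_1$ we have
\[
\Phi_z(r)\equiv\Phi_{z_0}(r)-p^{h+1}z_1\Psi_{z_0}(r)\pmod{p^N}.
\]
Hence the integral over $z_1$ of $\ee(\xi\Phi_z(r)-\xi\Phi_z(r'))$ vanishes
unless $\Psi_{z_0}(r)\equiv\Psi_{z_0}(r')$ modulo $p^{N-h-1}$. By
Lemma~\ref{lem:Psi}, the proportion of pairs $(r,r')$ with this property is
$O((2/3)^{n/4})$. So $\int|A_1(z,\xi)|^2dz=O(p^{-\eta_0n/2})$, uniformly in
$\xi$. Parseval's identity in $y$ now gives \eqref{eq:L2}.

\subsection{Third part: doubling a sparse set of endings}

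By \eqref{eq:L2}, the function $\cL^nf$ is small outside a sparse set of
states. We must show that the descendants of one given state cannot
concentrate on a sparse set.

Let $t\to\infty$ along a sequence, and let $\sigma_t=(m,y_t)$ be states. Let
$T=T(t)\le t$ be such that $T/t$ tends to a positive limit. We call a sequence
of sets $W=W_t\subset\cA^T$ \emph{heavy} if at least $p^{t-o(t)}$ words of
$E_t(\sigma_t)$ end with an element of $W$. Such words have at most
$p^{t-T+o(t)}$ possible prefixes of length $t-T$. So a heavy set satisfies
\begin{equation}\label{eq:heavylow}
|W|\ge p^{T-o(t)}.
\end{equation}
We claim that, \emph{if $W\subset\cA^T$ is heavy and $2T\le t$, then there is
a heavy set $W'\subset\cA^{2T}$ with}
\begin{equation}\label{eq:cube}
\frac{|W'|}{p^{4T}}\le\Big(\frac{|W|}{p^{2T}}\Big)^3p^{o(t)}.
\end{equation}
The reason is that a state has three coordinates, so three of its
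continuations almost determine it.

By \eqref{eq:fibre} and Lemma~\ref{lem:diag}, we can choose $e=e(t)$, with
$e\to\infty$ and $e=o(t)$, such that:
\begin{itemize}
\item at least $p^{t-e}$ words of $E_t(\sigma_t)$ end in $W$;
\item $|E_n(\sigma)|\le p^{n+e}$ for all $n\le t$ and all states $\sigma$;
\item for every $K\ge0$, at most $p^{t-\eta_0K+e}$ words $r\in E_t(\sigma_t)$
have $\kappa(m*r|_{t-T})\ge K$.
\end{itemize}
Put $K=\lceil3e/\eta_0\rceil$, so that $K<T$ for large $t$. Represent the
states modulo $p^T$ by pairs $\sigma=(u,y)$ with $u\in\cA^T$ and $0\le y<p^T$.
Call $\sigma$ \emph{rich} if
\[
\kappa(u)<K\qquad\text{and}\qquad|E_T(\sigma)\cap W|\ge p^{T-3e}.
\]
Let $R$ be the number of rich states, and put
\[
W':=\{uw:\ \sigma=(u,y)\text{ is rich},\ w\in E_T(\sigma)\}.
\]
Then $|W'|\le Rp^{T+e}$. Among the words $r\in E_t(\sigma_t)$ that end in $W$,
there are at most $2p^{t-2e}$ for which $\sigma_t*r|_{t-T}$ is not rich modulo
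$p^T$. Since $t-T\ge T$, the component $u$ of this state consists of the last
$T$ letters of $r|_{t-T}$. Hence $W'$ is heavy. It remains to bound $R$.

Let $\eta$ be the constant of Lemma~\ref{lem:line}, and put
$\ell=\lceil\max\{100K,5e/\eta\}\rceil=o(t)$. Fix a rich state
$\sigma=(u,y)$, and write $P(w)=(\Psi_{u_1}(w^1),\Psi_{u_2}(w^2))\in\Z_p^2$.
Let $a\in\Z_p^2\setminus p\Z_p^2$. Consider the words $w\in E_T(\sigma)$ for
which $a\cdot P(w)$ has a prescribed value modulo $p^{2\ell}$. By
\eqref{eq:cocycle2} and Lemma~\ref{lem:line}, there are at most
$p^{(1-\eta)\ell}$ choices for $w|_\ell$. So there are at most
\[
p^{(1-\eta)\ell}p^{T-\ell+e}\le p^{T-4e}
\]
such words. They form a proportion at most $p^{-e}$ of $E_T(\sigma)\cap W$.

Now choose $w_1,w_2,w_3\in E_T(\sigma)\cap W$ in turn. For all but a
proportion $p^{-e}$ of the $w_2$, we have $P(w_2)-P(w_1)=p^i(a_2,-a_1)$ with
$i<2\ell$ and $a\notin p\Z_p^2$. For all but a proportion $p^{-e}$ of the
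$w_3$, we then have $v_p\big(a\cdot(P(w_3)-P(w_1))\big)<2\ell$. So, for large
$t$, at least $\frac12p^{3T-9e}$ triples satisfy
\begin{equation}\label{eq:det}
v_p\big(\det(P(w_2)-P(w_1),\,P(w_3)-P(w_1))\big)<4\ell .
\end{equation}

Conversely, fix a triple in $W^3$. A state $(u,y)$ that gives rise to it
solves the system
\[
y+\Theta_u(w_i)\equiv0\pmod{p^T},\qquad i=1,2,3.
\]
By \eqref{eq:diff}, the Jacobian of this system with respect to $(u_1,u_2,y)$
is $\pm cp^2$ times the determinant in \eqref{eq:det}. By
Lemma~\ref{lem:Hensel}, there are at most $p^{O(\ell)}$ such states. Therefore
$R\le|W|^3p^{-3T+o(t)}$, and \eqref{eq:cube} follows.

\subsection{Fourth part: conclusion}

Put $\delta=\eta_0/8$, and fix $j$ with $3^j\delta>2^j$. Suppose that
\eqref{eq:decay} fails for every $\ep>0$. Then there are a sequence
$t\to\infty$ and states $\sigma_t=(m,y_t)$ with
$|\cL^tf(\sigma_t)|\ge p^{-o(t)}$. Put $n=\fl{2^{-j-2}t}$ and $T=2n$.

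Call a state $\sigma$ \emph{bad} if $|\cL^nf(\sigma)|>p^{-\delta n}$. By
\eqref{eq:L2}, the bad states have measure at most $p^{-2\delta n+o(n)}$.
Since $\cL^nf$ depends only on the state modulo $p^{n+\tau}$, they meet at
most $p^{(3-2\delta)n+o(n)}$ classes $(u,y)$ modulo $p^n$. Let
$W\subset\cA^T$ consist of the words $uw$, where $(u,y)$ is such a class and
$w\in E_n(u,y)$. By \eqref{eq:fibre},
\[
|W|\le p^{(2-\delta)T+o(t)}.
\]
Write $\cL^tf=\cL^{t-n}(\cL^nf)$ and separate the bad states from the others.
Since $|f|\le1$, we get
\[
|\cL^tf(\sigma_t)|\le p^{-\delta n+o(t)}
+p^{-t}\,\#\{r\in E_t(\sigma_t):\ r\text{ ends in }W\}.
\]
Hence $W$ is heavy. Applying \eqref{eq:cube} $j$ times, we obtain a heavy
subset of $\cA^{2^jT}$ with at most $p^{(2^{j+1}-3^j\delta)T+o(t)}$ elements.
As $3^j\delta>2^j$, this contradicts \eqref{eq:heavylow}. This proves
\eqref{eq:decay}, and with it Lemma~\ref{lem:equi}.\qed

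\section{Proof of Lemma~\ref{lem:null}}\label{sec:null}

In this section $k\ge2$ is arbitrary. The integral in the lemma is continuous
in $\nu$ and decreases with $\tau$. By Dini's theorem we may fix $\nu$. Put
$\alpha=(1,\nu_2,\dots,\nu_k)$.

\subsection{First part: a stationary model}

Let $X=(\R\times\Q_p)/\Lambda$, with $\Lambda$ embedded diagonally. This is a
compact group with dual group $\Lambda$. Its elements are the cosets
\begin{equation}\label{eq:coset}
\{(\rho-\theta,\ m+\rho):\rho\in\Lambda\},\qquad\theta\in[0,1),\ m\in\Z_p,
\end{equation}
and its Haar measure is $d\theta\,dm$. Let $\omega=(\omega_1,\dots,\omega_k)$
be a random element of $X^k$. Almost surely no point of any $\omega_i$ has
second coordinate zero. Define $\psi=\psi_\omega:\R\to\Q_p$ by $\psi(0)=0$ and
\[
\psi(s')-\psi(s)=\sum_{i=1}^kc_i
\sum_{\substack{(u,z)\in\omega_i\\ \alpha_is<u\le\alpha_is'}}\frac1z
\qquad(s<s').
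\]
The increments of $\psi$ are stationary. Multiplication by $p$ preserves Haar
measure on $X^k$, and
\begin{equation}\label{eq:scale}
\psi_{p\omega}(ps)=p^{-1}\psi_\omega(s).
\end{equation}

For a bounded interval $I$, let $L(I)$ be the Haar measure of the closure of
$\psi(I)$. The points of a coset with $z\in p^j\Z_p$ have first coordinates
spaced $p^j$ apart. So $\psi$ modulo $p^n$ is a step function on $I$ with
$O(|I|p^n+1)$ steps, and $L(I)=O(|I|)$. We shall show that $L(I)=0$ almost
surely.

Put $L_0=L([0,1))$, and divide $[0,1)$ into $p^j$ equal half-open intervals
$I$. By stationarity and \eqref{eq:scale}, each variable $p^jL(I)$ has the
same law as $L_0$. By subadditivity, $L_0$ is at most the average of these
variables. The expectations agree, so $L_0$ equals this average almost surely.
The $L^2$-norms agree too, so strict convexity gives
\begin{equation}\label{eq:additive}
L(I)=L_0\,|I|\qquad\text{almost surely, for all these }I.
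\end{equation}
In particular, the closures of the sets $\psi(I)$ overlap only in null sets.
Also $L_0(p\omega)=L_0(\omega)$ almost surely. Multiplication by $p$ is
ergodic on $X^k$, because no non-trivial character has a finite orbit. Hence
$L_0$ is almost surely a constant.

The set of $s\in[0,1)$ with $\psi(s)\in p^n\Z_p$ is a finite union of
intervals. Approximating it from inside by intervals as in
\eqref{eq:additive}, we see that $L_0$ times its length is at most $p^{-n}$.
Therefore
\begin{equation}\label{eq:occup}
L_0\int_0^1\Prob\big(\psi(s)\in p^n\Z_p\big)\,ds\le p^{-n}.
\end{equation}

\subsection{Second part: returns at every scale}

Fix $s_0\in(0,1]$ with $\alpha_is_0\le\frac12$ for all $i$. We claim that there
is a $C>0$ with
\begin{equation}\label{eq:return}
\Prob\big(\psi(s)\in p^n\Z_p\big)\ge Cp^{-n}\qquad(s_0/p\le s<s_0,\ n\ge1).
\end{equation}
In the coordinates \eqref{eq:coset} we have $\psi(s)=\sum_ic_iY_i$, where the
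variables
\[
Y_i=\sum_{\rho\in\Lambda,\ \theta_i<\rho\le\theta_i+\alpha_is}\frac1{m_i+\rho}
\]
are independent. Consider the event that $\theta_i\ge1-\alpha_is$ and
$m_i+1\in\Z_p^\times$ for $i=1,2$, while $\theta_i<\frac12$ for $i\ge3$. Its
probability is bounded below. On this event, $Y_i\in p\Z_p$ for $i\ge3$. For
$i=1,2$, the only integer in the range of summation is $1$. So $Y_i$ is
$1/(m_i+1)$ plus a function of $m_i$ with values in $p\Z_p$ and Lipschitz
constant at most $p^{-2}$. Thus $m_i\mapsto Y_i$ is an isometry of
$-1+\Z_p^\times$ onto $\Z_p^\times$, and $Y_1,Y_2$ are uniformly distributed
on $\Z_p^\times$. Then $c_1Y_1+c_2Y_2$ falls in any given class of $p\Z_p$
modulo $p^n$ with probability at least $p^{-n}$. This proves
\eqref{eq:return}.

Let $0\le j<n$. By \eqref{eq:scale} and \eqref{eq:return}, the integrand in
\eqref{eq:occup} is at least $Cp^{j-n}$ on $p^{-j}[s_0/p,s_0)$. So the
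integral is at least $n\,Cs_0(1-1/p)\,p^{-n}$. Letting $n\to\infty$, we get
$L_0=0$. By stationarity, almost surely $L(I)=0$ for every bounded $I$.

\subsection{Third part: conclusion}

Let $\omega$ have coordinates $\theta\in[0,1)^k$ and $m\in\Z_p^k$. A point
$\theta'\in[0,1)^k$ lies in $K_\tau(m,y)$ if and only if
\[
y+\frac1p\sum_ic_i\sum_{\rho\in\Lambda,\ 0<\rho\le\theta_i'}\frac1{m_i+\rho}
\in p^\tau\Z_p .
\]
The points $\theta'$ of the unit cube with $\pi_\nu(\theta')=\pi_\nu(\theta)$
have the form $\theta+s\alpha$ with $|s|<1$. At such a point, the expression
above equals $y+\psi(s)/p$ plus a quantity independent of $y$ and $s$. Since
$L((-1,1))=0$, the measure of
\[
\{y\in\Z_p:\ \pi_\nu(\theta)\in\pi_\nu(K_\tau(m,y))\}
\]
tends to $0$ as $\tau\to\infty$. This holds for almost all $(m,\theta)$, and
hence for almost all pairs $(m,\pi_\nu(\theta))$ in
$\Z_p^k\times\pi_\nu([0,1)^k)$. The integral of this measure over these pairs
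is $\int\lambda_\tau(\sigma,\nu)\,d\sigma$. The lemma follows by dominated
convergence.\qed

\section{Auxiliary lemmas}\label{sec:aux}

We keep the notation introduced in the first part of Section~\ref{sec:equi},
but we use none of the results of that section. The first two lemmas are
elementary.

\begin{lem}\label{lem:Psi}
Let $z,z',y\in\Z_p$ and $1\le j\le n$. The proportion of words $r\in\cD^n$
with $\Psi_{z,z'}(r)\equiv y\pmod{p^{2j-1}}$ is at most $(2/3)^j$.
\end{lem}

\begin{proof}
If $r$ begins with the digit $d$, then
$\Psi_{z,z'}(r)\equiv\sum_{i=1}^di^{-2}\pmod p$. Consecutive digits give
different values, so at most $\lceil p/2\rceil\le2p/3$ first digits are
possible. If $j\ge2$, then by \eqref{eq:cocycle2} the rest of the word
satisfies a congruence of the same kind modulo $p^{2j-3}$. Use induction.
\end{proof}

\begin{lem}\label{lem:Hensel}
Let $P:\Z_p^d\to\Z_p^d$ be given by power series whose coefficients lie in
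$\Z_p$ and tend to $0$. Let $n>C\ge0$. The points $x$ with
$P(x)\equiv0\pmod{p^n}$ and $v_p(\det DP(x))\le C$ lie in at most
$p^{d(2C+1)}$ classes modulo $p^n$.
\end{lem}

\begin{proof}
Suppose that two such points satisfy $x'\equiv x\pmod{p^{C+1}}$. Then
$P(x')-P(x)=A(x'-x)$ for a matrix $A\equiv DP(x)\pmod{p^{C+1}}$. Hence
$v_p(\det A)\le C$, and so $x'\equiv x\pmod{p^{n-C}}$.
\end{proof}

The next lemma deals with two systems at once. In each, $m\in\Z_p^d$, the
alphabet is $\cD^d$, and $U_m(r)\in\Z_p^d$.
\begin{itemize}
\item[(I)] Here $d=1$, $M=p$, and $U_m(r)=\Phi_m(r)$.
\item[(II)] Here $d=2$, $M=\operatorname{diag}(p,p^2)$, and, for some
$a\in\Z_p^2\setminus p\Z_p^2$,
\[
U_m(r)=\big(\Theta_m(r),\ a_1\Psi_{m_1}(r^1)+a_2\Psi_{m_2}(r^2)\big).
\]
\end{itemize}
In both cases, for $r$ of length $n$,
\begin{equation}\label{eq:cocycleU}
U_m(rw)=U_m(r)+M^nU_{m*r}(w).
\end{equation}
A \emph{fibre of length $n$ at $m$} is the set of words $r$ of length $n$ for
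which $U_m(r)$ lies in a given class modulo $M^n\Z_p^d$.

By \eqref{eq:cocycleU}, the functions $U_m$ extend continuously to infinite
words. Each $U_m(w)$ is a power series in $pm$ over $\Z_p$, and its
coefficients modulo $p^n$ depend only on $w|_n$. For an infinite word $w$ over
$\cD$, let $x(w)=\lim_nx(w|_n)$. If $w\ne\tilde w$ are two such words, then
\begin{equation}\label{eq:poles}
\Phi_z(w)-\Phi_z(\tilde w)=\pm\frac1p\sum_{\rho\in J}\frac1{z+\rho}.
\end{equation}
Here $J\subset(0,1)$ is non-empty, and it is the intersection of $\Lambda$
with an interval whose end points are $x(w)$ and $x(\tilde w)$. The sign is
that of $x(w)-x(\tilde w)$ when this number is not zero. The right-hand side
of \eqref{eq:poles} is meromorphic in $z$ on $\mathbb C_p$, with simple poles
exactly at the points of $-J$. In particular it is not constant on any disc.

\begin{lem}\label{lem:entropy}
For $n$ in an infinite set, let $Y_n$ be a subset of a fibre of length $n$ at
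a point $m^{(n)}$. In case {\rm(II)}, the vector $a$ may depend on $n$.
\begin{enumerate}
\item In case {\rm(I)}, we have $|Y_n|\le p^{o(n)}$.
\item In case {\rm(II)}, fix $R\ge1$ and $\beta\ge0$. Suppose that every
$r\in Y_n$ has $\kappa(m^{(n)}*r|_j)\ge R$ for at most $\beta n$ indices
$0\le j<n$. Then $|Y_n|\le p^{2\beta n+o(n)}$.
\end{enumerate}
\end{lem}

We record at once a consequence of part (1). It is used in the proof of part
(2).

\begin{coro}\label{cor:fibre}
The estimates \eqref{eq:fibre} hold.
\end{coro}

\begin{proof}
For the first estimate, apply part (1) to a largest fibre of each length. For
the second, note that once $r^1$ is chosen, $r^2$ lies in a fibre of type (I).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
{\sc Step 1: an invariant measure.}
We may assume that the $Y_n$ are non-empty, that $n^{-1}\log|Y_n|$ converges,
and that the vectors $a$ converge. From now on $U$ is formed with the limit
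vector. To a two-sided sequence $\omega\in(\cD^d)^{\Z}$ we attach
\[
m=\sum_{j\ge0}\omega_{-j}p^j,\qquad w=\omega_1\omega_2\cdots,\qquad y=U_m(w).
\]
For $r\in Y_n$, take the sequence with $m=m^{(n)}$ and $w=r00\cdots$. Let
$\mu_n$ be the average of the point masses at its shifts by $0,\dots,n-1$,
averaged also over $r\in Y_n$. After passing to a subsequence, $\mu_n$
converges weakly to a shift-invariant probability measure $\mu$.

We write $\mathsf H$ for Shannon entropy. Fix $N$, and let $r$ be uniform in
$Y_n$. For large $n$ and $j\le n-N$, the value of $(m,y)$ modulo $p^N$ at the
$j$-th shift is determined by $r|_j$. This follows from \eqref{eq:cocycleU},
because $Y_n$ lies in one fibre. The chain rule and the concavity of
conditional entropy give
\[
\log|Y_n|=\sum_{j=0}^{n-1}\mathsf H(r_{j+1}\mid r|_j)
\le n\,\mathsf H_{\mu_n}\big(\omega_1\mid(m,y)\bmod p^N\big)+O(N).
\]
Letting $n\to\infty$ and then $N\to\infty$, we obtain
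\begin{equation}\label{eq:gamma}
\lim n^{-1}\log|Y_n|\le\gamma(\mu):=\mathsf H_\mu(\omega_1\mid m,y).
\end{equation}

We shall prove the following assertion.
\begin{quote}
$(*)$ If $\mu$ is any ergodic invariant measure with $\gamma(\mu)>0$, then we
are in case (II), and $\kappa(m)=\infty$ almost surely.
\end{quote}
This implies the lemma. Indeed, by the ergodic theorem for the inverse shift,
the ergodic component of $\omega$ is almost surely a function of $m$. So
$\gamma(\mu)$ is the average of $\gamma$ over the ergodic components of $\mu$.
In case (I), $(*)$ gives $\gamma(\mu)=0$. In case (II), the set
$\{\kappa(m)\ge R\}$ is open and closed, so its $\mu$-measure is at most
$\beta$. Hence $(*)$ gives $\gamma(\mu)\le\beta\log p^2$.

\smallskip
{\sc Step 2: two futures.}
Let $\mu$ be ergodic, with entropy $h$ and with $\gamma=\gamma(\mu)>0$. Let
$(m,w)$ have law $\mu$, and let $\tilde w$ be a conditionally independent copy
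of $w$ given $(m,y)$. The power series
\[
G(z):=U_z(w)-U_z(\tilde w)
\]
then vanishes at $z=m$ almost surely.

Let $q(u)$ be the conditional probability, given $(m,y)$, that $w$ begins with
the word $u$. By \eqref{eq:cocycleU}, knowing $(m,y,w|_j)$ is the same as
knowing $(m,y)$ at the $j$-th shift. Hence $-\log q(w|_n)$ is an ergodic sum,
and $-n^{-1}\log q(w|_n)\to\gamma$ almost surely. Put $\ep=\gamma/6$, and
write $\mu[\,\cdot\,]$ for the measure of a cylinder. By this limit and the
Shannon--McMillan--Breiman theorem, the event $\mathcal G_n$ defined by
\begin{gather*}
q(\tilde w|_n)\le e^{-n(\gamma-\ep)},\qquad
\mu[m\bmod p^n,\ w|_n]\le e^{-2n(h-\ep)},\\
\mu[w|_n]\ge e^{-n(h+\ep)},\qquad\mu[\tilde w|_n]\ge e^{-n(h+\ep)}
\end{gather*}
has probability tending to $1$. By conditional independence, for any class $b$
modulo $p^n$ and any words $u,\tilde u$ of length $n$,
\begin{equation}\label{eq:triple}
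\Prob\big(\mathcal G_n,\ m\equiv b,\ w|_n=u,\ \tilde w|_n=\tilde u\big)
\le\mu[b,u]\,e^{-n(\gamma-\ep)}.
\end{equation}

Let $\mathcal R$ be the ring generated over $\Z$ by the components of $G$ and
all their partial derivatives. Let $\mathfrak a$ be the ideal of its elements
that vanish at $m$. We claim that almost surely
\begin{equation}\label{eq:rank}
\text{the gradients at $m$ of the elements of $\mathfrak a$ span a space of
dimension less than $d$.}
\end{equation}
Fix $d$ polynomial expressions, with integer coefficients, in the components
of $G$ and their derivatives, and fix an integer $C$. There are countably many
such choices. Let $\mathcal E$ be the event that these expressions vanish at
$m$ and that their Jacobian at $m$ has valuation at most $C$. On
$\mathcal G_n$, the pair $(u,\tilde u)=(w|_n,\tilde w|_n)$ takes at most
$e^{2n(h+\ep)}$ values. It determines $G$ modulo $p^n$. On $\mathcal E$, by
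Lemma~\ref{lem:Hensel}, it therefore leaves a bounded number of possibilities
for $b$. By \eqref{eq:triple},
\[
\Prob(\mathcal E\cap\mathcal G_n)
=O\big(e^{2n(h+\ep)}e^{-2n(h-\ep)}e^{-n(\gamma-\ep)}\big)=O(e^{-\ep n}).
\]
So $\Prob(\mathcal E)=0$, which proves \eqref{eq:rank}.

Since $q(\tilde w|_n)\to0$, we have $\tilde w\ne w$ almost surely. By
\eqref{eq:poles}, $G$ is then not identically zero. If the dimension in
\eqref{eq:rank} were $0$, the ideal $\mathfrak a$ would be stable under all
partial derivatives, and every derivative of $G$ would vanish at $m$. So the
dimension is at least $1$. In case (I) this contradicts \eqref{eq:rank}. Part
(1) and Corollary~\ref{cor:fibre} are now proved.

\smallskip
{\sc Step 3: comparison of poles.}
We are left with case (II), where the dimension in \eqref{eq:rank} is exactly
$1$. Put $x_i=x(w^i)$ and $\tilde x_i=x(\tilde w^i)$. Almost surely
\begin{equation}\label{eq:generic}
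\tilde x_1,\tilde x_2\notin\{x_1,\ x_2,\ 1-x_1,\ 1-x_2\}.
\end{equation}
Indeed, suppose that $\tilde x_i$ lies in this set. Then $u$ leaves a bounded
number of possibilities for $\tilde u^i$. Given $b$, $u$ and $\tilde u^i$, the
other component of $\tilde u$ lies in a fibre of type (I). So $(b,u)$ leaves
$p^{o(n)}$ possibilities for $\tilde u$. On summing \eqref{eq:triple}, we see
that this event has probability zero.

Fix $(m,w,\tilde w)$ with $G(m)=0$ that satisfies \eqref{eq:rank} and
\eqref{eq:generic}. Choose $F\in\mathfrak a$ with non-zero gradient at $m$.
Near $m$, the equation $F=0$ defines a smooth analytic curve
$s\mapsto(z_1(s),z_2(s))$. The derivation
$(\partial_2F)\partial_1-(\partial_1F)\partial_2$ is tangent to this curve and
does not vanish at $m$. It maps $\mathfrak a$ into itself, because all the
gradients in \eqref{eq:rank} are proportional. Hence $G$ vanishes to infinite
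order along the curve, and so it vanishes on the curve.

Put $g_i(z)=\Phi_z(w^i)-\Phi_z(\tilde w^i)$. This function has the form
\eqref{eq:poles}, with a sign $\ep_i$ and a set $J_i$. By \eqref{eq:generic},
the interval that defines $J_i$ has positive length. On the curve we have
\[
g_1(z_1)+c\,g_2(z_2)=0,\qquad a_1g_1'(z_1)+a_2g_2'(z_2)=0 .
\]
The first equation shows that neither $z_1(s)$ nor $z_2(s)$ is constant. The
second then shows that $a_1a_2\ne0$. Differentiating the first and comparing
with the second, we find $z_2'(s)=\lambda z_1'(s)$ with
$\lambda=a_2/(ca_1)$. Therefore
\[
g_1(m_1+s)+c\,g_2(m_2+\lambda s)=0
\]
for small $s$. This is then an identity of meromorphic functions on
$\mathbb C_p$. Comparison of poles and residues gives
\[
m_2+J_2=\lambda(m_1+J_1),\qquad c=-\lambda\ep_1\ep_2 .
\]
The differences of elements of $J_i$ generate the group $\Lambda$, so
$\lambda\Lambda=\Lambda$. Since $\lambda=\pm c$ is a $p$-adic unit, we get
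$\lambda=\pm1$ and $c=\pm1$.

Recall that $\Lambda\cap\Z_p=\Z$ and $J_i\subset(0,1)$. If $\lambda=1$, it
follows that $m_1=m_2$ and $J_2=J_1$. If $\lambda=-1$, it follows that
$m_1+m_2=-1$ and $J_2=1-J_1$. Suppose that $c=1$. In the first case
$\ep_1=-\ep_2$, so $\tilde x_1=x_2$. In the second case $\ep_1=\ep_2$, so
$\tilde x_1=1-x_2$. Both are excluded by \eqref{eq:generic}. Hence $c=-1$ and
$\kappa(m)=\infty$. This proves $(*)$.
\end{proof}

It remains to control the words along which $\kappa$ is large. This matters
only for $c=-1$, which we assume for the moment. Appending a letter $(d,d)$
increases $v_p(m_1-m_2)$ by one, and any other letter resets it to zero. In the
same way, a letter $(d,p-1-d)$ increases $v_p(m_1+m_2+1)$ by one, and any other
letter resets it to zero. We call a string of letters $(d,d)$ a \emph{run of
the first kind}, and a string of letters $(d,p-1-d)$ a \emph{run of the second
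kind}.

Let $\sigma=(m,y)$ be a state, and suppose that the valuation $i$ belonging to
one of the two kinds is finite. Then
\begin{equation}\label{eq:run}
\#\{r\in E_\ell(\sigma):\ r\text{ is a run of that kind}\}
\le2p^{\ell-\eta_0(\ell-i)}.
\end{equation}
For the first kind, \eqref{eq:diff} shows that the condition
$r\in E_\ell(\sigma)$ fixes $\Psi_{m_1,m_2}(r^1)$ modulo $p^{\ell-i-1}$. We
then apply Lemma~\ref{lem:Psi} with $j=\fl{(\ell-i)/2}$; the bound is trivial
if $j\le0$. For the second kind, let $\bar w$ be obtained from an infinite word
$w$ by replacing each digit $d$ by $p-1-d$. The substitution
$\rho\mapsto1-\rho$ shows that $\Phi_z(\bar w)-\Phi_{-1-z}(w)$ does not depend
on $w$. This reduces the second kind to the first, with $-1-m_2$ in place of
$m_2$.

\begin{lem}\label{lem:diag}
Let $\sigma=(m,y)$ be a state with $\kappa(m)<\infty$, let $0\le j\le n$, and
let $K\ge0$. Uniformly in these data, at most
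$p^{n-\eta_0(K-2\kappa(m))+o(n)}$ words $r\in E_n(\sigma)$ satisfy
$\kappa(m*r|_j)\ge K$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:fibre}, we may assume that $K>2\kappa(m)$, and then that
$c=-1$. For such a word $r$, one of the two valuations is at least $K$ after
$j$ letters. Take the longest run of the corresponding kind that ends at
position $j$. Let $\ell$ be its length and $i$ the valuation at its start, so
that $\ell+i\ge K$. Either $i=0$, or the run is a prefix of $r$ and
$i\le\kappa(m)$. Hence $\ell-i\ge K-2\kappa(m)$. There are $O(n)$ choices for
the kind and the starting position. Apply \eqref{eq:run} to the run, and
Corollary~\ref{cor:fibre} to the parts of $r$ before and after it.
\end{proof}

\begin{lem}\label{lem:line}
There is an $\eta>0$ such that, for all large $n$, every fibre of type
{\rm(II)} of length $n$ at a point $m$ with $\kappa(m)\le n/100$ has at most
$p^{(1-\eta)n}$ elements. This holds uniformly in $m$ and $a$.
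\end{lem}

\begin{proof}
Such a fibre lies in $E_n(\sigma)$ for some state $\sigma=(m,y)$. Put
$\ep=\eta_0/60$. By Corollary~\ref{cor:fibre}, there is a $C\ge1$ with
$|E_j(\sigma')|\le Cp^{(1+\ep)j}$ for all $j$ and all states $\sigma'$. Let $R$
be a large constant. Call a word $r$ of the fibre \emph{close} if
$\kappa(m*r|_j)\ge R$ for more than $n/4$ indices $0\le j<n$. By
Lemma~\ref{lem:entropy}(2), at most $p^{n/2+o(n)}$ words of the fibre are not
close, uniformly in the fibre.

Close words exist only if $c=-1$. For a close word, one of the two valuations
is at least $R$ at more than $n/8$ indices. For the corresponding kind, mark
the maximal initial run and all other maximal runs of length at least $R$.
There are at most $n/R+1$ marked runs, and their total length is at least
$n/8-1$. Each starts with valuation zero, except for the initial run, which
starts with valuation at most $n/100$.

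If $R$ is large enough, then for large $n$ there are at most $p^{\ep n}$ ways
to choose the kind and the positions of the marked runs, and also
$(2C)^{n/R+2}\le p^{\ep n}$. Fix the positions. Apply \eqref{eq:run} to the
marked runs, and the bound $Cp^{(1+\ep)j}$ to the remaining segments. Since
$n/8-1-n/100\ge n/10$ for large $n$, the number of close words is at most
\[
p^{\ep n}(2C)^{n/R+2}p^{(1+\ep)n-\eta_0n/10}\le p^{(1-\eta_0/20)n}.
\]
The lemma follows with $\eta=\eta_0/30$.
\end{proof}

\section{The exceptional set}\label{sec:exc}

Theorem~\ref{thm:1} has trivial exceptions, such as $H_n-H_n$. There are also
exceptions in which all the coefficients are positive.

Let $p=2$. Then $\Phi_m(w)$ is congruent modulo $2$ to the first digit of $w$.
By \eqref{eq:cocycle}, the map $w\mapsto\Phi_1(w)$ is a bijection from the
infinite binary words onto $\Z_2$. If $w$ does not end in an infinite string
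of ones, then $\Phi(1+x(w))=\Phi(1)+2\Phi_1(w)$, and $\Phi(1)$ is a unit. So
$\Phi$ maps $[1,2)$ bijectively onto the complement of a countable set in
$\Z_2^\times$. Hence, for all but countably many $\alpha_1\in[1,2)$, there is
an $\alpha_2\in[1,2)$ with $\Phi(\alpha_1)+\Phi(\alpha_2)=0$. By
\eqref{eq:Phi},
\[
2\ \big|\ H_{\fl{2^j\alpha_1}}+H_{\fl{2^j\alpha_2}}\qquad\text{for all }j\ge0 .
\]
Thus the analogue of \eqref{eq:EL} fails for uncountably many pairs
$(\alpha_1,\alpha_2)$, and ``almost every $\alpha$'' in Corollary~\ref{cor:1}
cannot be replaced by ``every $\alpha$''.

\def\refname{Bibliography}
\end{document}
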